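\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{\bf Edge colorings with distinct list sizes,\\
half as many colors suffice on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a function $f$ on the edges of a graph $G=(V,E)$ {\em sufficient} if the
edges can be properly colored from any lists of sizes $f(e)$.
The least possible value of $\sum f(e)$, denoted by $\chi'_{sc}(G)$, is the sum
choice number of the line graph of $G$.
Sum list coloring began with Isaak's question (2002) about this parameter for
complete bipartite graphs, a variant of the Dinitz problem on arrays.
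For a $\Delta$-regular graph the elementary bounds put the optimal average list
size between $\Delta/2$ and $\Delta$.

We prove that it is $\Delta/2+\Delta^{2/3+o(1)}$ for every simple
$\Delta$-regular graph.
In particular, the $n\times n$ array has sum choice number
$n^3/2+n^{8/3+o(1)}$. We also obtain the asymptotics for all rectangular arrays.
The main tool is an inequality showing that one random choice of list sizes
works against all list assignments at once.
\end{abstract}

\section{Average list sizes and edge colorings}

All graphs are finite and simple, and $\log$ is the natural logarithm.
Suppose that each edge $e$ of $G=(V,E)$ has a list of colors $L(e)$.
An {\em $L$-coloring} picks a color from each list so that edges with a common
vertex get different colors.
The {\em list chromatic index} $\chi'_\ell(G)$ is the least $t$ such that an
$L$-coloring exists whenever all lists have size $t$.
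Galvin~\cite{Galvin} solved the Dinitz problem by proving
$\chi'_\ell(G)=\Delta$ for bipartite graphs of maximum degree $\Delta$, and
Kahn~\cite{Kahn} showed that
\begin{equation}\label{kahn}
 \chi'_\ell(G)=(1+o(1))\Delta
\end{equation}
for all graphs. Molloy and Reed~\cite{MR} obtained the error term
$O(\sqrt\Delta\log^4\Delta)$.

There are versions of these theorems with lists of different sizes.
In a bipartite graph the edge $uv$ needs only $\max\{d(u),d(v)\}$ colors
(Borodin, Kostochka and Woodall~\cite{BKW}). Bonamy, Delcourt, Lang and
Postle~\cite{BDLP} proved an asymptotic analogue for general graphs whose minimum
degree is not too small. These results save nothing on a regular graph.

A function $f:E\to\mathbb N$ is {\em sufficient} if $G$ has an $L$-coloring
whenever $|L(e)|=f(e)$ for all $e$.
The {\em sum choice index} $\chi'_{sc}(G)$ is the smallest value of
$\sum_e f(e)$ for such an $f$. In other words, it is the sum choice number of the
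line graph.

Two bounds are immediate.
Order the edges, and give each edge one more color than the number of earlier edges
meeting it. Greedy coloring then succeeds, so
$\chi'_{sc}(G)\le |E|+\sum_v\binom{d(v)}2$; see Isaak~\cite{Isaak2}.
In the other direction, the lists $L(e)=\{1,\dots,f(e)\}$ show that a sufficient
$f$ satisfies
\begin{equation}\label{star}
 |\{e\ni v: f(e)\le t\}|\le t\qquad\text{for all $v\in V$ and $t\ge0$},
\end{equation}
so the sizes at $v$ add up to at least $\binom{d(v)+1}2$.
For a $\Delta$-regular graph we get
\begin{equation}\label{easy}
 \frac{\Delta+1}2\le \frac{\chi'_{sc}(G)}{|E|}\le \Delta .
\end{equation}
Neither Galvin's theorem nor (\ref{kahn}) improves the greedy bound here.

\section{Arrays and regular graphs}

An edge coloring of $K_{m,n}$ is a filling of an $m\times n$ array with no
repetition in a row or column. Isaak~\cite{Isaak1} introduced sum choice numbers
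in this setting, and settled the case of two rows,
\[
 \chi'_{sc}(K_{2,n})=n^2+\lceil 5n/3\rceil .
\]
He also proved~\cite{Isaak2} that the greedy bound is exact for trees.
The sum choice index was studied further by Kemnitz, Marangio and
Voigt~\cite{KMV}. As far as we know, the factor 2 in (\ref{easy}) has remained
undecided even for square arrays.

For vertex colorings, F\"uredi and Kantor~\cite{FK} showed that distinct list
sizes can save a great deal: the sum choice number of $K_{a,q}$ is
$2q+\Theta(a\sqrt{q\log a})$ for $a\ge2$ and $q\ge4a^2\log a$.
Their saving comes from the imbalance of the two parts.
Our main result is a two-term estimate for the line graphs of all regular
graphs, where no such imbalance is available.

\begin{theorem}\label{main}
There are absolute constants $c_1,c_2>0$ for which every $\Delta$-regular graph
$G=(V,E)$ with $\Delta\ge2$ satisfies
\[
 \frac\Delta2+c_1\Delta^{2/3}\le\frac{\chi'_{sc}(G)}{|E|}
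 \le\frac\Delta2+c_2\Delta^{2/3}\log^3\Delta .
\]
\end{theorem}

Up to the logarithmic factor, then, not even the second term depends on the
structure of the graph. For example,
\[
 \chi'_{sc}(K_{n,n})=\tfrac12n^3+n^{8/3+o(1)},\qquad
 \chi'_{sc}(K_n)=\tfrac14n^3+n^{8/3+o(1)} .
\]
The upper bound does not need regularity (Theorem~\ref{ub}).
Together with (\ref{star}), applied to the rows, it solves Isaak's problem
asymptotically for arrays of every shape. Uniformly for $1\le m\le n$,
\[
 \chi'_{sc}(K_{m,n})=\bigl(\tfrac12+O(n^{-1/3}\log^3n)\bigr)\,mn^2 .
\]

We prove the upper bound in Section~\ref{upper}, using two lemmas whose proofs
are in Sections~\ref{prices} and~\ref{rounding}. The lower bound is in
Section~\ref{lower}. The Lov\'asz Local Lemma and the inequalities of Chernoff
and Hoeffding are used in their usual forms~\cite{AS}.

\section{Upper bound, random list sizes work}\label{upper}

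\begin{theorem}\label{ub}
Let $\Delta\ge2$ be an integer, let $G=(V,E)$ be a graph, and let
$D:E\to[1,\Delta]$ satisfy $\sum_{e\ni v}1/D(e)\le1$ at every vertex $v$.
Then there is a sufficient $f$ with
\[
 \sum_{e\in E}f(e)\le\sum_{e\in E}\Bigl(\frac{D(e)}2+c_2\Delta^{2/3}\log^3\Delta\Bigr)
\]
and $f(e)\le D(e)+c_2\Delta^{2/3}\log^3\Delta$ for all $e$.
\end{theorem}

In a graph of maximum degree $\Delta$ one can take $D(e)=\Delta$ or
$D(uv)=\max\{d(u),d(v)\}$. So the total size of the lists in (\ref{kahn}) can be
halved while the longest list keeps size $(1+o(1))\Delta$.

The hypothesis implies that all degrees are at most $\Delta$, so $f\equiv2\Delta$
is sufficient. By increasing $c_2$ we may therefore assume that $\Delta$ is large.
Here and in Section~\ref{prices} we put
\[
 k=\lceil\Delta^{1/3}\rceil,\qquad \ell=\lceil\log\Delta\rceil,\qquad
 s=C_0k^2\ell^3,\qquad M_e=D(e)+s,
\]
where $C_0$ is a large absolute integer constant and $\Delta$ is large in terms of
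$C_0$. In particular $s\le\Delta/2$, and
\begin{equation}\label{M}
 \sum_{e\ni v}\frac1{M_e}\le\frac{\Delta}{\Delta+s}\le1-\frac s{2\Delta}
 \qquad\text{for all }v\in V .
\end{equation}

A {\em price system} on a finite set of colors assigns a number $p_v(c)\ge0$ to
each vertex $v$ and color $c$. Write $|p_v|=\sum_cp_v(c)$.
The price of $c$ on the edge $e=uv$ is $P_e(c)=p_u(c)+p_v(c)$.
Let $P_e^*(i)$ be the $i$th largest of the numbers $P_e(c)$, counted with
multiplicity; it is $0$ if there are fewer than $i$ colors.

For a fixed price system and a random rank $i$ between $1$ and $M_e$, the mean of
$P_e^*(i)$ is at most about $(|p_u|+|p_v|)/M_e$. By (\ref{M}) these means add up
to less than $\sum_v|p_v|$. The lists, however, are chosen after their sizes are
known, so we need ranks that have this property for all price systems
simultaneously.

\begin{lemma}\label{price}
There are numbers $t_e\in[0,M_e]$ with $\sum_e t_e\le\frac12\sum_e M_e$ such that
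every price system satisfies
\[
 \sum_{e\in E}P_e^*(\lceil t_e\rceil+s)\le\Bigl(1-\frac s{4\Delta}\Bigr)\sum_{v\in V}|p_v| .
\]
\end{lemma}

This will give a fractional coloring. As in Kahn's work~\cite{Kahn}, the
semi-random method turns it into a proper one. We use the following color degree
form of the theorem of Molloy and Reed~\cite{MR}.

\begin{lemma}\label{round}
There is a constant $C_1$ with the following property. Let $a\ge2$ and $b\ge1$ be
integers with $a-b\ge C_1\sqrt a\log^3a$. If every edge of a graph has a list of at
least $a$ colors, and at each vertex every color occurs in at most $b$ lists, then
the edges can be properly colored from these lists.
\end{lemma}

{\em Proof of Theorem~\ref{ub}.}
Take the numbers $t_e$ from Lemma~\ref{price} and define
\[
 f(e)=\lceil t_e\rceil+2s .
\]
Then $f(e)\le D(e)+3s+1\le3\Delta$ and $\sum f(e)\le\sum(\frac12D(e)+3s)$.
It remains to find an $L$-coloring for arbitrary lists with $|L(e)|=f(e)$.

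Let $\mathcal X$ be the polytope of the vectors $(x_{e,c})$ with
$0\le x_{e,c}\le1$, $x_{e,c}=0$ for $c\notin L(e)$, and $\sum_cx_{e,c}=s$ for all
$e$. By the minimax theorem,
\[
 \min_{x\in\mathcal X}\ \max_{v,c}\ \sum_{e\ni v}x_{e,c}
 =\max_p\ \min_{x\in\mathcal X}\ \sum_e\sum_cx_{e,c}P_e(c),
\]
where $p$ runs over the price systems on $\bigcup L(e)$ with $\sum|p_v|=1$.
Given $p$, put $x_{e,c}=1$ on the $s$ cheapest colors of $L(e)$.
Each of them costs at most $P_e^*(\lceil t_e\rceil+s)$.
So Lemma~\ref{price} shows that some $x\in\mathcal X$ satisfies
\[
 \sum_{e\ni v}x_{e,c}\le s-\frac{s^2}{4\Delta}\qquad\text{for all $v$ and $c$}.
\]

Keep the color $c$ in $L(e)$ with probability $x_{e,c}$, independently for all
pairs $(e,c)$. Let
\[
 a=\lceil s-\ell\sqrt s\,\rceil,\qquad
 b=\Bigl\lfloor s-\frac{s^2}{4\Delta}+\ell\sqrt s\Bigr\rfloor .
\]
The bad events are that a given list keeps fewer than $a$ colors, or that a given
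color stays in more than $b$ lists at a given vertex.
Each has probability at most $\ee^{-\ell^2/3}$ by Chernoff's inequality, and
shares trials with at most $6\Delta$ others. By the Local Lemma all of them can be
avoided. Since $s^{3/2}\ge\Delta\ell^{9/2}$, we have
\[
 a-b\ge\sqrt s\,\bigl(\tfrac14\ell^{9/2}-2\ell\bigr)\ge C_1\sqrt a\log^3a ,
\]
and Lemma~\ref{round} supplies the coloring. \hfill$\Box$

\section{Lower bound, the exponent $2/3$ cannot be improved}\label{lower}

We use a Hall-type condition which is stronger than (\ref{star}).

\begin{lemma}\label{hall}
If $f$ is sufficient and $S_v$ $(v\in V)$ are finite sets, then
\[
 |\{uv\in E: f(uv)\le|S_u\cap S_v|\}|+|\{uv\in E: f(uv)\le|S_u\cup S_v|\}|
 \le\sum_{v\in V}|S_v| .
\]
\end{lemma}

{\em Proof.}
Choose $L(uv)$ inside $S_u\cap S_v$ if its size allows this, and otherwise inside
$S_u\cup S_v$ if possible. The other lists are arbitrary.
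In an $L$-coloring, an edge $uv$ of color $c$ occupies the pairs $(u,c)$ and
$(v,c)$, and no pair is occupied twice.
Now count the occupied pairs $(v,c)$ with $c\in S_v$. \hfill$\Box$

\medskip
If $f$ is close to the lower bound in (\ref{easy}), then independent random sets
$S_v$ nearly give equality in Lemma~\ref{hall}. The edges whose list sizes lie in an
interval of length $h$ form a graph with degrees about $h$. Along these edges the
sets can be given a correlation of order $1/\sqrt h$, which enlarges the
intersections by order $\Delta/\sqrt h$. For $h$ a small multiple of
$\Delta^{2/3}$, this is enough to have all these edges counted once more.
The Gaussian vectors used below are of the kind that Carlson, Kolla, Li, Mani,
Sudakov and Trevisan~\cite{CKLMST} used to find large cuts.

\begin{theorem}\label{lb}
If $\Delta$ is large enough and $G=(V,E)$ is $\Delta$-regular, then
\[
 \frac{\chi'_{sc}(G)}{|E|}\ge\frac{\Delta+1}2+\frac1{125}\Bigl\lfloor\frac{\Delta^{2/3}}{20}\Bigr\rfloor .
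\]
\end{theorem}

{\em Proof.}
Let $f$ be sufficient and $n=|V|$. Let $N(t)$ be the number of edges with
$f(e)\le t$, and let $N_v(t)$ be the number of those containing $v$.
By (\ref{star}),
\[
 \delta(t):=\frac{nt}2-N(t)=\frac12\sum_v\bigl(t-N_v(t)\bigr)\ge0 .
\]
With $Z=\sum_{t=0}^\Delta\delta(t)$ we have
\begin{equation}\label{Z}
 \sum_ef(e)\ge\sum_{t=0}^\Delta\bigl(|E|-N(t)\bigr)=\frac{\Delta+1}2\,|E|+Z .
\end{equation}

Put $h=\lfloor\Delta^{2/3}/20\rfloor$ and fix an integer $t$ with
$\Delta/20\le t\le\Delta/10$.
There are $nh/2+\delta(t)-\delta(t+h)$ edges with $t<f(e)\le t+h$, and at most
$h+t-N_v(t)$ of them contain $v$.
Deleting at most $2\delta(t)$ of them leaves a graph $H$ of maximum degree at most
$h$ with
\begin{equation}\label{H}
 |E(H)|\ge nh/2-\delta(t)-\delta(t+h).
\end{equation}

Let $\eta=2h/t$, so $\eta^2h\le1600h^3/\Delta^2\le1/5$.
Take independent standard normal variables $g_v$, and define
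\[
 X_v=g_v+\eta\sum_{u:\,uv\in E(H)}g_u .
\]
The variance of $X_v$ is between $1$ and $2$. For $u\ne v$, the covariance of
$X_u$ and $X_v$ is $\eta^2$ times the number of their common neighbors in $H$, plus
$2\eta$ if $uv\in E(H)$. Let $\rho_e$ be their correlation, for $e=uv\in E$.
Then $\rho_e\ge0$ for all $e$, $\rho_e\ge\eta$ for $e\in E(H)$, and, since $G$ is
simple,
\begin{equation}\label{rho}
 \sum_{e\in E}\rho_e\le\eta nh+\eta^2n\binom h2\le\frac{nh}9 .
\end{equation}

We build the random sets $S_v$ from three disjoint groups of colors.
\begin{itemize}
\item For each of $4t$ colors take an independent copy of $(X_v)_{v\in V}$, and put
the color into those $S_v$ for which $X_v>0$.
\item Put $w=\lceil h/100\rceil$ further colors into all the sets.
\item Independently choose one uniform random $b\in\{1,\dots,t\}$, and give each
set $b$ colors which belong to no other set.
\end{itemize}
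Thus $\Ex|S_v|=2t+w+\Ex b$.
By Sheppard's formula,
\[
 \Prob(X_u>0,\ X_v>0)=\frac14+\frac{\arcsin\rho_e}{2\pi},
\]
and $\rho_e\le\arcsin\rho_e\le\pi\rho_e/2$.
So the first group contributes at least $t+t\rho_e/2$ colors to $S_u\cap S_v$ in
expectation, and at least $3t-t\rho_e$ to $S_u\cup S_v$.
By Hoeffding's inequality, a contribution falls more than $w$ below its mean with
probability at most $\ee^{-w^2/(2t)}\le1/\Delta$. Hence each of
\[
 |S_u\cap S_v|\ge t+t\rho_e/2,\qquad |S_u\cup S_v|\ge3t+2b-t\rho_e
\]
holds with probability at least $1-1/\Delta$.

On the edges of $H$ we have $t+t\rho_e/2\ge t+h$. So the first term in
Lemma~\ref{hall} has expectation at least $N(t)+|E(H)|-|E|/\Delta$.
For a given $e$, the event $3t+2b-t\rho_e<f(e)\le3t+2b$ has probability at most
$\rho_e+1/t$. So the second term has expectation at least
\[
 \Ex N(3t+2b)-\sum_{e\in E}\Bigl(\rho_e+\frac1t+\frac1\Delta\Bigr).
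\]
Take expectations in Lemma~\ref{hall}, and use (\ref{H}), (\ref{rho}) and
$|E|(1/t+2/\Delta)\le11n$. The terms $2nt+n\Ex b$ cancel, and we obtain
\[
 2\delta(t)+\delta(t+h)+\Ex\,\delta(3t+2b)\ge\frac{nh}2-nw-\frac{nh}9-11n\ge\frac{nh}3 .
\]

All arguments of $\delta$ here are at most $\Delta$, and
$\Ex\,\delta(3t+2b)\le Z/t\le20Z/\Delta$.
There are at least $\Delta/21$ possible values of $t$. Averaging over them gives
$83Z/\Delta\ge nh/3$, so $Z\ge h|E|/125$. Now apply (\ref{Z}). \hfill$\Box$

\medskip
Theorem~\ref{main} follows from Theorems~\ref{ub} and~\ref{lb}, since for bounded
$\Delta$ its lower bound is implied by (\ref{easy}).

\section{For random sizes, one inequality holds for all prices}\label{prices}

In this section we prove Lemma~\ref{price}. There are too many price systems for a
union bound. We describe each of them by a sequence of increasingly accurate
samples, and estimate separately the change between consecutive samples.
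This is the chaining method of Kolmogorov and Dudley, with approximations found by
random sampling as in Maurey's empirical method.

First we choose the $t_e$ so that they look random to everything having a short
description. Fix an alphabet of at most $\Delta^4$ letters.
A {\em labeling} $\lambda$ assigns to each vertex $v$ a finite, possibly empty,
word $\lambda_v$ of length $|\lambda_v|$.
A {\em test} $\psi$ assigns to each edge $e=uv$ and labeling $\lambda$ a measurable
function $\psi_{e,\lambda}:[0,M_e]\to[-1,1]$. This function may depend on $\lambda$
only through $\lambda_u$ and $\lambda_v$, and it must vanish if both words are
empty. We write $\avg{\cdot}$ for the average of a function on $[0,M_e]$.

\begin{lemma}\label{tests}
Given at most $\Delta$ tests, there are $t_e\in[0,M_e]$ with
$\sum t_e\le\frac12\sum M_e$ such that for each of these tests and every labeling,
\begin{equation}\label{test}
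 \sum_e\psi_{e,\lambda}(t_e)\le
 \sum_e\bigl(\avg{\psi_{e,\lambda}}+\avg{\psi_{e,\lambda}^2}\bigr)+20\ell\sum_v|\lambda_v| .
\end{equation}
\end{lemma}

{\em Proof.}
We apply the Local Lemma to connected sets, following Bilu and Linial~\cite{BL}.
The {\em support} of a labeling is the set of vertices with nonempty words.
Both sides of (\ref{test}) are additive over the components of the subgraph induced
by the support, so it is enough to consider connected supports.

Choose the $t_e$ independently and uniformly.
Since $\ee^y\le1+y+y^2$ for $|y|\le1$, we have
$\avg{\exp\psi_{e,\lambda}}\le\exp(\avg{\psi_{e,\lambda}}+\avg{\psi_{e,\lambda}^2})$.
By Markov's inequality, (\ref{test}) fails for a given test and labeling with
probability at most $\Delta^{-20\sum|\lambda_v|}$.
For a nonempty connected $U\subseteq V$, let $B_U$ be the event that it fails for
$(t_e)$ or for $(M_e-t_e)$, with one of the tests and some labeling of support $U$.
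Then
\[
 \Prob(B_U)\le2\Delta\Bigl(\sum_{i\ge1}\Delta^{4i}\Delta^{-20i}\Bigr)^{|U|}\le\Delta^{-10|U|}.
\]

The event $B_U$ is determined by the edges meeting $U$. It is therefore mutually
independent of the $B_{U'}$ for which $U'$ avoids $U$ and its neighbors.
A vertex lies in at most $(\ee\Delta)^i$ connected sets of size $i$.
With $x_U=\Delta^{-5|U|}$, the sum of $x_{U'}$ over the remaining sets $U'$ is at
most
\[
 (\Delta+1)|U|\sum_{i\ge1}(\ee\Delta)^i\Delta^{-5i}\le|U| .
\]
So $x_U\prod_{U'}(1-x_{U'})\ge x_U\ee^{-2|U|}\ge\Prob(B_U)$, and the general Local
Lemma gives an outcome in which no $B_U$ occurs.
One of the vectors $(t_e)$ and $(M_e-t_e)$ has sum at most $\frac12\sum M_e$.
\hfill$\Box$

\medskip
Next we treat bounded integer prices and a single threshold.

\begin{lemma}\label{level}
There are $t_e\in[0,M_e]$ with $\sum t_e\le\frac12\sum M_e$ for which the following
holds. Take any functions $q_v:\{1,\dots,\Delta^3\}\to\{0,1,\dots,2k\}$ and any
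$z\in\{k,\dots,2k-1\}$. Put $|q_v|=\sum_cq_v(c)$ and
\[
 m_{uv}=|\{c:q_u(c)+q_v(c)\ge z\}|,\qquad
 W_v=\sum_{c:\,q_v(c)\ge k/2}\frac1{\max\{1,|z-q_v(c)|\}} .
\]
Then
\[
 |\{e:m_e\ge t_e+s\}|\le\sum_e\frac{m_e}{M_e}+27\ell\sum_vW_v+\frac{20\ell^2}{k^2}\sum_v|q_v| .
\]
\end{lemma}

{\em Proof.}
Let $r=k^2$ and $J=\lceil\log_2k\rceil$, so $J+1\le\ell$.
We define random estimates of $m_e$, derive from them tests which do not depend on
the functions $q_v$, and then add up the errors.

\smallskip
{\em The estimates.}
Fix $e=uv$ and write $W_e=W_u+W_v$. Call $c$ {\em heavy} if $q_u(c)+q_v(c)\ge z$.
For a heavy $c$, let $a_c$ be the larger of $q_u(c),q_v(c)$ if that value is at
least $z$, and the smaller one otherwise.
Suppose that $q_v(c)$ is the larger value. Then $q_v(c)\ge k/2$, and in both cases
$\max\{1,|z-q_v(c)|\}\le a_c\le2k$. Therefore
\begin{equation}\label{W}
 \frac{m_e}{2k}\le\sum_{c\text{ heavy}}\frac1{a_c}\le W_e .
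\end{equation}

Let $\xi_c$ be independent and uniform in $(0,1]$; the same variables are used for
all edges. For $0\le j\le J$ define
\[
 Y_{e,j}=\sum_{c\text{ heavy}}\frac{2^jr}{a_c}\,\mathbf 1\Bigl[\xi_c\le\frac{a_c}{2^jr}\Bigr].
\]
As $a_c\le r$, we have $\Ex Y_{e,j}=m_e$. The terms of $Y_{e,j}$ are independent and
nonnegative, and by (\ref{W}) their second moments add up to at most $2^jrW_e$.
Writing $y_+=\max\{y,0\}$, we get
\begin{equation}\label{var}
 \Ex\bigl(|Y_{e,j}-m_e|-r\bigr)_+\le\frac{\operatorname{Var}Y_{e,j}}r\le2^jW_e .
\end{equation}
Put
\[
 \mu_{e,0}=Y_{e,0}+\ell\bigl(2r+\lfloor W_u\rfloor+\lfloor W_v\rfloor\bigr),\qquad
 \mu_{e,j}=Y_{e,j}\ \ (1\le j\le J),\qquad \mu_{e,J+1}=0 .
\]
A sum of independent nonnegative variables, whose second moments add up to at most
$\sigma^2$, falls $x$ below its mean with probability at most
$\ee^{-x^2/(2\sigma^2)}$. (Use $\ee^{-y}\le1-y+y^2/2$ for $y\ge0$.)
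With $x=\ell(r+W_e)\ge2\ell\sqrt{rW_e}$ this gives, whenever $m_e\ge1$,
\begin{equation}\label{miss}
 \Prob(\mu_{e,0}<m_e)\le\ee^{-2\ell^2}\le W_e/M_e ,
\end{equation}
where the last step uses (\ref{W}).

\smallskip
{\em The tests.}
For $0\le j\le J$, let the word $\lambda^j_v$ have one letter for each color $c$ with
$\xi_c\le q_v(c)/(2^jr)$. The letter records $c$, the value $q_v(c)$, and whether
$\xi_c\le q_v(c)/(2^{j+1}r)$. For $j=0$ we also append $\lfloor W_v\rfloor$ copies of
a special letter. The alphabet has $4k\Delta^3+1\le\Delta^4$ letters, and
\begin{equation}\label{length}
 \Ex\sum_{j=0}^J2^j|\lambda_v^j|\le W_v+\frac{\ell|q_v|}r .
\end{equation}

The larger of $q_u(c),q_v(c)$ is recorded whenever the smaller is.
Hence $c$ contributes to $Y_{e,j}$ exactly when the values recorded for it in
$\lambda_u^j$ and $\lambda_v^j$ add up to at least $z$, and in that case they
determine $a_c$. Thus, given $z$ and $j$, a fixed rule computes $\mu_{e,j}$ and
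$\mu_{e,j+1}$ from these two words.
Let $I_{e,j}(t)=\mathbf 1[\mu_{e,j}\ge t+s]$. Then
\[
 2^{-j}(I_{e,j}-I_{e,j+1})
\]
defines a test; on pairs of words which cannot arise in this way we let it be zero.
It vanishes when both words are empty, because $2\ell r<s$.
There are $k(J+1)\le\Delta$ of these tests, one for each pair $(z,j)$.
We choose the $t_e$ for them by Lemma~\ref{tests}.

\smallskip
{\em The errors.}
Multiply (\ref{test}), for the test $(z,j)$ and the labeling $\lambda^j$, by $2^j$
and sum over $j$. Since $I_{e,J+1}=0$, the differences telescope.
Let $\phi(y)=(y-s)_+$. We have $\avg{I_{e,0}}\le\phi(\mu_{e,0})/M_e$ and
$\avg{(I_{e,j}-I_{e,j+1})^2}\le|\phi(\mu_{e,j})-\phi(\mu_{e,j+1})|/M_e$.
So for every outcome of the $\xi_c$,
\begin{equation}\label{chain}
 \sum_eI_{e,0}(t_e)\le\sum_e\frac{A_e}{M_e}+20\ell\sum_v\sum_{j=0}^J2^j|\lambda_v^j| ,
\end{equation}
where
\[
 A_e=\phi(\mu_{e,0})+\sum_{j=0}^J2^{-j}|\phi(\mu_{e,j})-\phi(\mu_{e,j+1})| .
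\]

Fix $e$, and let $\theta=\mathbf 1[m_e\ge s/2]$.
For $0\le R\le s/2$ and every real $y$,
\[
 |\phi(y)-\phi(m_e)|\le R\theta+(|y-m_e|-R)_+ .
\]
Indeed, $\phi$ is $1$-Lipschitz, and if $\theta=0$ then $\phi(m_e)=0$ and
$\phi(y)\le(y-m_e-s/2)_+$.
Let $\varepsilon_j=\Ex|\phi(\mu_{e,j})-\phi(m_e)|$. Taking $R=3\ell r$ for $j=0$ and
$R=r$ otherwise, we obtain from (\ref{var})
\[
 \varepsilon_0\le3\ell r\theta+(\ell+1)W_e,\qquad
 \varepsilon_j\le r\theta+2^jW_e\quad(1\le j\le J).
\]
The term $j=J$ of $A_e$ has expectation at most $2^{-J}m_e\le2W_e$, by (\ref{W}).
Hence
\[
 \Ex A_e\le\phi(m_e)+2\varepsilon_0+3\sum_{j=1}^J2^{-j}\varepsilon_j+2W_e
 \le\phi(m_e)+(6\ell+3)r\theta+6\ell W_e .
\]
Here $(6\ell+3)r\le s/2$ and $\phi(m_e)+\theta s/2\le m_e$, so
$\Ex A_e\le m_e+6\ell W_e$.

An edge with $m_e\ge t_e+s$ has either $I_{e,0}(t_e)=1$ or $\mu_{e,0}<m_e$.
Take expectations over the $\xi_c$ in (\ref{chain}), and use (\ref{miss}) and
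(\ref{length}). This gives
\[
 |\{e:m_e\ge t_e+s\}|\le\sum_e\frac{m_e+7\ell W_e}{M_e}
 +20\ell\sum_v\Bigl(W_v+\frac{\ell|q_v|}r\Bigr).
\]
Finally, $\sum_eW_e/M_e\le\sum_vW_v$ by (\ref{M}). \hfill$\Box$

\bigskip
{\em Proof of Lemma~\ref{price}.}
Take the $t_e$ from Lemma~\ref{level}, and write $y_e=P_e^*(\lceil t_e\rceil+s)$.
The constants in the $O$-notation below do not depend on $C_0$.

Assume first that the colors are $1,\dots,\Delta^3$.
The intervals $[2^iz,2^i(z+1))$, where $i\in\mathbb Z$ and
$z\in\{k,\dots,2k-1\}$, partition $(0,\infty)$. So for $y\ge0$,
\begin{equation}\label{layers}
 y\le\sum_{i,z}2^i\,\mathbf 1[2^iz\le y]\le(1+1/k)y .
\end{equation}
Define
\[
 q_v^i(c)=\min\bigl\{2k,\ \lfloor(1+2/k)2^{-i}p_v(c)\rfloor\bigr\},
\]
and let $m_e^{i,z}$ and $W_v^{i,z}$ be the corresponding quantities in
Lemma~\ref{level}. For $e=uv$ we have
\[
 P_e(c)\ge2^iz\quad\Longrightarrow\quad q_u^i(c)+q_v^i(c)\ge z
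 \quad\Longrightarrow\quad(1+2/k)P_e(c)\ge2^iz .
\]
By the first implication, $y_e\ge2^iz$ forces $m_e^{i,z}\ge t_e+s$.
Therefore (\ref{layers}) and Lemma~\ref{level} give
\begin{equation}\label{sum}
 \sum_ey_e\le\sum_{i,z}2^i\Bigl(\sum_e\frac{m_e^{i,z}}{M_e}
 +27\ell\sum_vW_v^{i,z}+\frac{20\ell^2}{k^2}\sum_v|q_v^i|\Bigr).
\end{equation}
By the second implication and (\ref{layers}),
\[
 \sum_{i,z}2^im_e^{i,z}\le(1+1/k)(1+2/k)(|p_u|+|p_v|).
\]

At most $2|q_v^i|/k$ colors have $q_v^i(c)\ge k/2$, and each of them contributes
$O(\ell)$ to $\sum_zW_v^{i,z}$. So the last two terms of (\ref{sum}) add up to
$O(\ell^2/k)\sum_v\sum_i2^i|q_v^i|$.
The number $2^iq_v^i(c)$ is at most $\min\{2^{i+1}k,2p_v(c)\}$, and it vanishes if
$2^i>2p_v(c)$. Hence $\sum_i2^i|q_v^i|=O(\ell)|p_v|$.
Using (\ref{M}) we arrive at
\begin{equation}\label{final}
 \sum_ey_e\le\Bigl(1-\frac s{2\Delta}+O\Bigl(\frac{\ell^3}k\Bigr)\Bigr)\sum_v|p_v| .
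\end{equation}

Now take an arbitrary set of colors. Map the colors independently and uniformly
into $\{1,\dots,\Delta^3\}$, and at each vertex add up the prices of the colors with
the same image. This preserves $|p_v|$. If $y_e>0$, then with probability at least
$1-5/\Delta$ the $\lceil t_e\rceil+s\le3\Delta$ most expensive colors on $e$ have
distinct images, and in this case $y_e$ does not decrease.
Taking expectations, we see that (\ref{final}) holds in general.

Since $s/\Delta\ge C_0\ell^3/k$, the lemma follows if $C_0$ is large enough.
\hfill$\Box$

\section{Rounding, and a problem on irregular graphs}\label{rounding}

It remains to prove Lemma~\ref{round}. The argument is the nibble of Alon, Kim and
Spencer~\cite{AKS}, combined with the Local Lemma as in~\cite{Kahn,MR}, and we claim
no novelty for it. We need the Bernstein form of the bounded differences
inequality (see McDiarmid~\cite{McD}). Let $X$ be a function of $N$ independent
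$0$-$1$ variables, each equal to $1$ with probability $q$. If changing one variable
changes $X$ by at most $K$, then
\begin{equation}\label{bd}
 \Prob(|X-\Ex X|\ge x)\le2\exp\Bigl(-\frac{x^2}{2K^2Nq+2Kx}\Bigr).
\end{equation}

{\em Proof of Lemma~\ref{round}.}
We use induction on $a$. By taking $C_1$ large we make the hypothesis force $a$ to
be as large as we need. We may assume that all lists have exactly $a$ colors.

Suppose first that $b\le a/11$, and color each edge uniformly at random from its
list. Two given adjacent edges both get a given color with probability at most
$1/a^2$, and this event shares an edge with at most $4a(b-1)$ other such events.
Since $4\ee b\le a$, the Local Lemma gives a proper coloring.

Now let $b>a/11$. Form a triple system whose points of the first kind are the
edges $e$, whose points of the second kind are the pairs $(v,c)$ with $c$ in a list at $v$, and whose triples
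are $\{e,(u,c),(v,c)\}$ for $e=uv$ and $c\in L(e)$.
Call these points and triples {\em original}.
As the graph is simple, two triples share at most one point.
Points of the first kind have degree $a$, and the others have degree at most $b$.

We add dummy triples, each consisting of one old point and two new ones, and each
having exactly one point of the first kind. First we raise the degrees of the
original points of the second kind to $b$. Then we raise the degrees of the points
just created to $a$ or $b$, according to their kind.
Now all degrees are at most $a$, and every triple through an original point meets
exactly $a+2b-3$ other triples.

Select each triple independently with probability $q=1/a$. A selected triple is
{\em isolated} if it meets no other selected triple, and a point is {\em covered} if
it lies in an isolated triple. Put
\[
 \tau=q(1-q)^{a+2b-3},\qquad \beta=b\tau,\qquad\text{so that}\quad
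 \ee^{-3}/11\le\beta\le a\tau\le1/\ee .
\]
An original point $y$ of degree $d_y$ is covered with probability $d_y\tau$.

Let $y\ne z$ be original points, and consider the pairs of triples $T\ni y$,
$T'\ni z$. At most $4a$ of these pairs intersect, and at most one has $T=T'$.
If $T$ and $T'$ are disjoint, then at most $9$ triples meet both, so they are both
isolated with probability $\tau^2(1+O(1/a))$.
It follows that $y$ and $z$ are both covered with probability
$d_yd_z\tau^2+O(1/a)$.

For an original point $x$, let $X_x$ count the original triples $\{x,y,z\}$ with
$y$ and $z$ uncovered. We have shown that
\[
 \Ex X_e=a(1-\beta)^2+O(1),\qquad \Ex X_{(v,c)}\le b(1-\beta)(1-a\tau)+O(1).
\]

Changing the selection of one triple affects the isolation of that triple and of
at most three others. So it changes $X_x$ by at most $12$.
First expose the at most $2a^2$ triples which contain a neighbor of $x$.
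By (\ref{bd}), the conditional expectation of $X_x$ is within
$\frac12\sqrt a\log a$ of $\Ex X_x$, except with probability
$\ee^{-\Omega(\log^2a)}$.
Except with probability $\ee^{-\Omega(a)}$, at most $4a$ of the exposed triples are
selected. In that case $X_x$ depends only on the at most $12a^2$ unexposed triples
which meet a selected exposed one, and (\ref{bd}) applies again. Altogether,
\[
 \Prob\bigl(|X_x-\Ex X_x|>\sqrt a\log a\bigr)\le\ee^{-\Omega(\log^2a)} .
\]
Each of these events is determined by the triples within a bounded distance of $x$,
so it is mutually independent of all but $a^{O(1)}$ others.
By the Local Lemma there is a selection in which none of them occurs.

For each isolated original triple $\{e,(u,c),(v,c)\}$, give $e$ the color $c$.
From the list of each remaining edge $uv$, delete the colors $c$ for which $(u,c)$ or
$(v,c)$ is covered. The remaining edges have at least $a'$ colors each, and a color
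occurs in at most $b'$ of their lists at any vertex, where
\[
 a'=\bigl\lceil a(1-\beta)^2-2\sqrt a\log a\bigr\rceil,\qquad
 b'=\bigl\lfloor b(1-\beta)(1-a\tau)+2\sqrt a\log a\bigr\rfloor .
\]
We have $2\le a'\le(1-\beta)^2a$ and $b'\ge1$. Since $ab\tau=a\beta$,
\begin{align*}
 a'-b'&\ge(1-\beta)(a-b)-4\sqrt a\log a\\
 &\ge C_1(1-\beta)\sqrt a\,(\log a-2\beta)\log^2a\ \ge\ C_1\sqrt{a'}\log^3a' .
\end{align*}
By the induction hypothesis the coloring can be completed. \hfill$\Box$

\bigskip
We do not know whether a logarithmic factor is needed in Theorem~\ref{main}.
For irregular graphs our results do not determine even the main term in general,
but Theorem~\ref{ub} suggests a formula for it.

\begin{prob}
Let $G=(V,E)$ have maximum degree $\Delta$. Is it true that
\[
 \chi'_{sc}(G)=\frac12\min_D\sum_{e\in E}D(e)+o(\Delta|E|)\qquad\text{as }\Delta\to\infty,
\]
where $D$ runs over the functions $E\to[1,2\Delta]$ with
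$\sum_{e\ni v}1/D(e)\le1$ for all $v$?
\end{prob}

The upper bound is Theorem~\ref{ub}, applied with $2\Delta$ in place of $\Delta$.
By (\ref{star}), the answer is positive for regular graphs, and for bipartite graphs
in which one side contains an end of larger or equal degree of every edge.

\begin{thebibliography}{99}
\small

\bibitem{AKS} N. Alon, J. H. Kim and J. Spencer,
Nearly perfect matchings in regular simple hypergraphs,
{\em Israel J. Math.} 100 (1997), 171--187.

\bibitem{AS} N. Alon and J. Spencer,
{\em The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BL} Y. Bilu and N. Linial,
Lifts, discrepancy and nearly optimal spectral gap,
{\em Combinatorica} 26 (2006), 495--519.

\bibitem{BDLP} M. Bonamy, M. Delcourt, R. Lang and L. Postle,
Edge-colouring graphs with local list sizes,
{\em J. Combin. Theory Ser. B} 165 (2024), 68--96.

\bibitem{BKW} O. V. Borodin, A. V. Kostochka and D. R. Woodall,
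List edge and list total colourings of multigraphs,
{\em J. Combin. Theory Ser. B} 71 (1997), 184--204.

\bibitem{CKLMST} C. Carlson, A. Kolla, R. Li, N. Mani, B. Sudakov and L. Trevisan,
Lower bounds for max-cut in $H$-free graphs via semidefinite programming,
{\em SIAM J. Discrete Math.} 35 (2021), 1557--1568.

\bibitem{FK} Z. F\"uredi and I. Kantor,
List colorings with distinct list sizes, the case of complete bipartite graphs,
arXiv:1111.0234.

\bibitem{Galvin} F. Galvin,
The list chromatic index of a bipartite multigraph,
{\em J. Combin. Theory Ser. B} 63 (1995), 153--158.

\bibitem{Isaak1} G. Isaak,
Sum list coloring $2\times n$ arrays,
{\em Electron. J. Combin.} 9 (2002), Note 8.

\bibitem{Isaak2} G. Isaak,
Sum list coloring block graphs,
{\em Graphs Combin.} 20 (2004), 499--506.

\bibitem{Kahn} J. Kahn,
Asymptotically good list-colorings,
{\em J. Combin. Theory Ser. A} 73 (1996), 1--59.

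\bibitem{KMV} A. Kemnitz, M. Marangio and M. Voigt,
Sum list edge colorings of graphs,
{\em Discuss. Math. Graph Theory} 36 (2016), 709--722.

\bibitem{McD} C. McDiarmid,
Concentration, in: {\em Probabilistic Methods for Algorithmic Discrete Mathematics},
Springer, 1998, 195--248.

\bibitem{MR} M. Molloy and B. Reed,
Near-optimal list colorings,
{\em Random Structures Algorithms} 17 (2000), 376--402.

\end{thebibliography}

\end{document}
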